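\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,dsfont}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dg}{\,\mathrm{d}\gamma}
\newcommand{\chib}{\overline{\chi}}

\begin{document}

\title{A dichotomy for the Poisson zoo}
\author{Claude}
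\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Poisson zoo of R\'ath and Rokob is the site percolation model obtained by placing a Poisson cloud of finite connected sets (animals) on a transitive graph. A finite second moment of the animal size guarantees a subcritical phase. Pete and Rokob asked whether on nonamenable graphs this condition is also necessary, whatever the shape of the animals. We determine exactly the unimodular transitive graphs on which it is necessary. For a Cayley graph the criterion is that $|HBH^{-1}|\geq c|H|^2$ for a fixed ball $B$ and all finite connected sets $H$. The same inequality is equivalent to the sharpness of the phase transition of every Poisson zoo. It holds for acylindrically hyperbolic groups and for groups with positive first $\ell^2$-Betti number. It fails for direct products of infinite groups and for cocompact lattices of higher rank, so the answer to the question is negative in general. On every nonamenable graph where the inequality fails we also construct a zoo with finite second moment whose phase transition is not sharp, and a zoo with finite first moment which has a unique infinite cluster at every positive intensity.
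\end{abstract}

\tableofcontents

\section{Introduction}

Bernoulli percolation on a transitive graph always has a subcritical phase, and the expected size of a cluster is finite throughout that phase. For correlated models either statement may fail. One would like to know when the failure can be read off from a moment condition, and what role the underlying graph plays. In this paper we answer these questions for the Poisson zoo, a family of models which contains the Poisson Boolean model, loop percolation, finitary random interlacements and random length worms.

In Section \ref{ss_zoo} we recall the model and the problem. In Section \ref{ss_results} we state our results. Section \ref{ss_lit} compares them with earlier work, Section \ref{ss_methods} describes the proofs, Section \ref{ss_open} lists some questions and Section \ref{ss_structure} gives the plan of the paper.

\subsection{Poisson zoo on a transitive graph}\label{ss_zoo}

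Throughout, $G=(V,E)$ is an infinite, connected, locally finite graph with graph distance $d$ and a fixed vertex $o$, and $\Gamma$ is a closed, unimodular, transitive subgroup of $\mathrm{Aut}(G)$. We normalize the Haar measure $\mathrm{d}\gamma$ of $\Gamma$ so that the stabilizer of $o$ has measure $1$. We write $b_r$ for the cardinality of a ball of radius $r$. The main example is a Cayley graph of a finitely generated group $\Gamma$ acting by left multiplication; then $\mathrm{d}\gamma$ is the counting measure.

\begin{definition}[Poisson zoo, \cite{RR,PR}]
Let $\cH$ be the set of finite connected subsets of $V$ that contain $o$, and let $\nu$ be a probability measure on $\cH$. The \emph{Poisson zoo} at level $v>0$ is a Poisson point process on $\Gamma\times\cH$ with intensity $v\cdot\mathrm{d}\gamma\otimes\nu$. A point $(\gamma,H)$ is an \emph{animal} with \emph{root} $\gamma o$ and \emph{trace} $\gamma H$. We denote by $\cS^v$ the union of the traces.
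\end{definition}

Let $\cC_x$ be the connected component (cluster) of $x$ in $\cS^v$, with $\cC_x=\emptyset$ if $x\notin\cS^v$. Put
\[
\theta(v):=\prob(|\cC_o|=\infty),\qquad \chi(v):=\E|\cC_o|,\qquad m_k:=\sum_{H\in\cH}|H|^k\nu(H),
\]
\[
v_c:=\inf\{v>0:\theta(v)>0\},\qquad v_T:=\inf\{v>0:\chi(v)=\infty\}.
\]
Clearly $v_T\leq v_c$. We call the phase transition \emph{sharp} if $v_T=v_c$. Size-biasing and a branching bound give
\begin{equation}\label{vT_m2}
v_T>0\quad\Longleftrightarrow\quad m_2<\infty,
\end{equation}
see \cite{RR,PR}, or \eqref{chi_lower} and \eqref{vT_lower} below. The problem raised in \cite{RR} is to decide when $v_c>0$. On $\Z^d$ this depends on the shape of the animals. For balls, $m_1<\infty$ is enough \cite{Gouere}. For random walk paths (worms) in $d\geq5$, one can have $v_c=0$ although $m_2$ diverges extremely slowly \cite[Theorem 1.9]{RR}. Pete and Rokob found that shape plays no role on nonamenable free products, and asked whether nonamenability alone is the reason.

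\begin{question}[Pete and Rokob \cite{PR}]\label{q_PR}
Let $G$ be nonamenable. Does $m_2=\infty$ imply $v_c=0$ for every $\nu$?
\end{question}

\subsection{Excluded volume and the main results}\label{ss_results}

\begin{definition}[Excluded volume, property (Q)]
For finite nonempty $A,B\subset V$ and an integer $r\geq0$ let
\[
\kappa_r(A,B):=\int_\Gamma\ind[\,d(A,\gamma B)\leq r\,]\dg .
\]
We say that $(G,\Gamma)$ has \emph{quadratic excluded volume}, or \emph{property (Q)}, if there are $r_0\in\N$ and $c_0>0$ such that
\begin{equation}\label{Q}
\kappa_{r_0}(H,H)\geq c_0|H|^2\qquad\text{for all }H\in\cH.\tag{Q}
\end{equation}
\end{definition}

In words, $\kappa_r(A,B)$ counts the ways of placing $B$ within distance $r$ of $A$. It is at most $b_r|A||B|$, and (Q) says that this bound has the right order when $A=B$. On a Cayley graph we have $\kappa_r(A,B)=|A\cdot\ball(o,r)\cdot B^{-1}|$, where $\ball(o,r)$ is the ball of radius $r$ about the identity. Our main result is the following.

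\begin{theorem}[Dichotomy]\label{thm_main}
The following are equivalent.
\begin{enumerate}[(a)]
\item $(G,\Gamma)$ has property (Q).
\item For every $\nu$ we have $v_c=0$ if and only if $m_2=\infty$.
\item For every $\nu$ we have $v_T=v_c$.
\end{enumerate}
If $G$ is nonamenable, they are also equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item For every $\nu$ with $m_2<\infty$ we have $v_T=v_c$.
\end{enumerate}
\end{theorem}

Both sides of the dichotomy contain large classes of nonamenable graphs.

\begin{theorem}[Examples]\label{thm_examples}
Property (Q) holds if
\begin{enumerate}[(i)]
\item $G$ is a Cayley graph of an acylindrically hyperbolic group $\Gamma$, or
\item $G$ admits a nonconstant harmonic Dirichlet function (for a Cayley graph: the first $\ell^2$-Betti number of $\Gamma$ is positive).
\end{enumerate}
Property (Q) fails if
\begin{enumerate}[(i)]\setcounter{enumi}{2}
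\item $G$ is amenable,
\item $G$ is a Cayley graph of a group $\Gamma$ with an infinite, finitely generated, amenable normal subgroup,
\item $(G,\Gamma)=(G_1\times G_2,\Gamma_1\times\Gamma_2)$ is a Cartesian product of two infinite graphs, or $G$ is any Cayley graph of a direct product $\Gamma$ of two infinite groups, or
\item $G$ is a Cayley graph of a cocompact lattice $\Gamma$ in the isometry group of a symmetric space of noncompact type and rank at least two.
\end{enumerate}
\end{theorem}

Thus the answer to Question \ref{q_PR} is affirmative for non-elementary hyperbolic and relatively hyperbolic groups, mapping class groups of closed hyperbolic surfaces and $\mathrm{Out}(F_n)$. It is negative for $\T_3\times\Z$ and $\T_3\times\T_3$, where $\T_3$ is the $3$-regular tree.

Theorem \ref{thm_main} follows from two more precise results, one for each side.

\begin{theorem}[Universal bounds under (Q)]\label{thm_Q}
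Assume (Q). There are $r,C<\infty$, depending only on $(G,\Gamma)$, such that the following hold for every $\nu$.
\begin{enumerate}[(i)]
\item $\chi(v)\leq C\,(1+1/v_c)^r\,(v_c-v)^{-1}$ for all $0<v<v_c$.
\item If $v>v_c$ then, for some $n$, the animals of size at most $n$ already form an infinite cluster with positive probability.
\item $1/(b_1m_2)\leq v_c\leq C\,m_2^{-1/(2r+4)}$.
\item If $m_2<\infty$ then $\chi(v_c-t)\asymp1/t$ and $\theta(v_c+t)=O(t)$ as $t\downarrow0$, with constants depending on $\nu$. In particular $\theta(v_c)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Three zoos in the absence of (Q)]\label{thm_notQ}
Assume that (Q) fails.
\begin{enumerate}[(i)]
\item There is a $\nu$ with $m_2=\infty$ and $v_c>0$.
\item If $G$ is nonamenable, there is a $\nu$ with $m_2<\infty$ and $0<v_T<v_c$.
\item If $\sup_R b_R/R=\infty$, there is a $\nu$ with $m_1<\infty$ such that for every $v>0$ the set $\cS^v$ almost surely has exactly one infinite cluster.
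\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Theorem \ref{thm_Q}(i) gives (a)$\Rightarrow$(c), equation \eqref{vT_m2} gives (c)$\Rightarrow$(b), and Theorem \ref{thm_notQ}(i) gives (b)$\Rightarrow$(a). The implication (c)$\Rightarrow$(d) is trivial, and Theorem \ref{thm_notQ}(ii) gives (d)$\Rightarrow$(a) for nonamenable $G$.
\end{proof}

\begin{remark}\label{rem_main} $ $
\begin{enumerate}[(i)]
\item Apart from singletons, the zoo of Theorem \ref{thm_notQ}(i) can be built from any family of sets which witnesses the failure of (Q). On $\T_3\times\Z$ one can use segments parallel to $\Z$. On $\T_3\times\T_3$ one can use balls, since $b_n\asymp n2^n$ and hence $b_{2n+r}/b_n^2\to0$. So Question \ref{q_PR} has a negative answer even for the Poisson Boolean model.
\item The density of $\cS^v$ is $1-e^{-vm_1}$. Hence every Cayley graph of a direct product of two infinite, finitely generated groups carries a factor of i.i.d.\ percolation of arbitrarily small density with a unique infinite cluster.
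\end{enumerate}
\end{remark}

\subsection{Related results from the literature}\label{ss_lit}

\subsubsection{The Poisson zoo on nonamenable graphs}

Pete and Rokob \cite{PR} prove that $m_2=\infty$ implies $v_c=0$ in two cases: for worms on any nonamenable unimodular transitive graph, and for arbitrary animals on nonamenable free products. Such free products have infinitely many ends, so the second case is contained in Theorems \ref{thm_main} and \ref{thm_examples}(ii). Betz, Drewitz, Klippel and M\"onch \cite[Theorem 2.1]{BDKM} prove sharpness for the bond version of the zoo on regular trees when the second moment is finite, and suggest that it may hold more generally in the mean-field regime. Theorem \ref{thm_main} identifies the nonamenable graphs on which the corresponding statement holds for the site version.

\subsubsection{Bernoulli percolation on graphs with hyperbolic features}

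Deriving the susceptibility exponent from an inequality of the form $\chi'\geq c\chi^2$ goes back to Aizenman and Newman \cite{AN}. For Bernoulli percolation, Hutchcroft \cite{Hutchcroft} obtained this inequality on hyperbolic graphs from a supporting hyperplane theorem, and Choi and Seo \cite{ChoiSeo} extended his method to acylindrically hyperbolic groups. Our proof of Theorem \ref{thm_examples}(i) is a variant of their supporting hyperplane arguments. The proof of Theorem \ref{thm_Q} uses no geometry beyond (Q).

\subsubsection{Fixed price and sparse unique infinite clusters}

The ratio $|FSF^{-1}|/|F|^2$ appears in the work of Slutsky \cite{Slutsky}, with no connectedness requirement on $F$. He shows that a group has fixed price one if this ratio can be made arbitrarily small, and applies this to direct products and higher rank lattices. Parts (iii)--(vi) of Theorem \ref{thm_examples} are connected versions of examples known in that context. The mechanism behind them is that two large sets which come close once do so many times. It is due to Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} in higher rank, and was developed for products by Khezeli \cite{Khezeli} and by Bevilacqua and Bowen \cite{BB}. We claim nothing new about fixed price.

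Pete and Rokob \cite[Question 1.5]{PR} ask for nonamenable Cayley graphs with sparse factor of i.i.d.\ percolations having a unique infinite cluster. They construct a zoo of this kind on the product of a tree and $\Z^5$. Poisson--Voronoi percolation gives further examples: cocompact lattices in higher rank groups with property (T) \cite{GR}, and certain products such as $\T_k\times\T_k$ \cite{DGKRW}. Theorem \ref{thm_notQ}(iii) covers all products and all cocompact lattices of higher rank with one construction.

\subsection{Remarks about our methods}\label{ss_methods}

\subsubsection{Sharpness under (Q)}

The proofs of $v_c=0$ in \cite{RR,PR} build an infinite cluster by exploration. This requires a lower bound on the number of animals that can hit the explored set, and (Q) gives no such bound directly, since it only compares a set with itself. We therefore apply (Q) to the clusters of the zoo instead of its animals. Property (Q) extends to pairs of independent random sets, and its constant can be made as large as we like by increasing $r_0$. Once the constant exceeds $b_1$, many placements of two clusters must be close without touching. Such clusters can be joined by a bounded number of new animals, which gives $\chi'\geq c\chi^2$ with a constant that does not depend on $\nu$. This uniformity carries sharpness from zoos of bounded animals to all zoos.

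\subsubsection{The constructions when (Q) fails}

If $\kappa_r(H,H)\ll|H|^2$, then copies of $H$ with intensity $a/|H|^2$ add $a$ to the second moment but rarely meet each other. They can be added to a subcritical zoo without making it percolate, and repeating this gives Theorem \ref{thm_notQ}(i). For part (ii) we decorate $H$ with worms. On a nonamenable graph a worm collects the existing clusters efficiently, so adding a multiple of $1/\chi$ to the second moment doubles $\chi$. For part (iii) we use much higher intensities. Nearby copies of $H$ are then close at many places, so singletons glue them together.

\subsection{Open questions}\label{ss_open}

We do not know whether (Q) implies the same inequality for disconnected sets, nor whether (Q) is a quasi-isometry invariant. We also do not know for which graphs the lower bound in Theorem \ref{thm_Q}(iii) has the correct order, uniformly in $\nu$.

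\subsection{Structure of the paper}\label{ss_structure}

Section \ref{s_notation} collects notation. Section \ref{s_sharp} proves Theorem \ref{thm_Q}(i),(ii), and Section \ref{s_sprinkle} proves the remaining parts. Section \ref{s_counter} proves Theorem \ref{thm_notQ}(i),(ii), and Section \ref{s_unique} proves part (iii). Section \ref{s_examples} proves Theorem \ref{thm_examples}.

\section{Basic notation}\label{s_notation}

Let $\ball(x,r)$ be the ball of radius $r$ about $x$. For $A\subseteq V$ let $A^{+r}:=\bigcup_{x\in A}\ball(x,r)$ and $\partial A:=A^{+1}\setminus A$. A \emph{translate} of $A$ is a set $\gamma A$ with $\gamma\in\Gamma$.

By unimodularity, $\mathrm{d}\gamma$ is invariant under inversion and under left and right multiplication. Hence $\{\gamma:\gamma x=y\}$ has measure $1$ for all $x,y\in V$, and
\begin{equation}\label{overlap}
\int|A\cap\gamma B|\dg=|A||B|.
\end{equation}
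The function $\kappa_r$ is symmetric. In each argument it is monotone, subadditive and invariant under translation. Moreover
\begin{equation}\label{kappa}
|A|\leq\kappa_r(A,B)\leq b_r|A||B|,\qquad \kappa_r(A^{+s},B^{+s})=\kappa_{r+2s}(A,B).
\end{equation}
We call $H\in\cH$ \emph{$(r,\veps)$-overlapping} if $\kappa_r(H,H)\leq\veps|H|^2$. By \eqref{kappa} this forces $|H|\geq1/\veps$. Property (Q) fails if and only if such sets exist for all $r$ and all $\veps>0$.

It is convenient to allow any finite measure $\eta$ on $\cH$ in place of $v\nu$. We write $|\eta|$ for its total mass and $m_k[\eta]$, $\cS[\eta]$, $\theta[\eta]$, $\chi[\eta]$ for the associated objects. The set $\cS[\eta+\eta']$ is the union of independent copies of $\cS[\eta]$ and $\cS[\eta']$. The numbers of animals with the various traces $A$ are independent Poisson variables with means
\[
\mu_\eta(A):=\sum_{H\in\cH}\eta(H)\int\ind[\gamma H=A]\dg .
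\]

Given a zoo, put $p(A):=\prob(\cC_o=A)$ for $A\in\cH$. For every nonnegative function $f$ on finite sets,
\begin{equation}\label{cluster_formula}
\E\Big[\sum_{\cC\text{ finite cluster}}|\cC|f(\cC)\Big]=\sum_{A\in\cH}p(A)\int f(\gamma A)\dg .
\end{equation}
Indeed, the left-hand side is $\sum_x\E[f(\cC_x);0<|\cC_x|<\infty]$, the sum over $x=\gamma o$ can be written as an integral over $\gamma$, and $\cC_{\gamma o}$ has the law of $\gamma\cC_o$.

The number of animals that cover $o$ is Poisson with mean $vm_1$. If $m_1=\infty$ then $\cS^v=V$. Otherwise the sizes of these animals are i.i.d.\ with mean $m_2/m_1$, so
\begin{equation}\label{chi_lower}
\chi(v)\geq(1-e^{-vm_1})\,m_2/m_1\geq\tfrac12\min\{v,1\}\sqrt{m_2},
\end{equation}
where we used $1\leq m_1\leq\sqrt{m_2}$. In particular $m_2=\infty$ implies $v_T=0$.

\section{Quadratic excluded volume implies sharpness}\label{s_sharp}

The goal of Section \ref{s_sharp} is to prove Theorem \ref{thm_Q}(i),(ii). We state two lemmas and deduce the result from them. The lemmas are proved in Sections \ref{ss_mixture}--\ref{ss_bounded}.

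\begin{lemma}[Differential inequality]\label{lem_diff}
Assume (Q). There are $r\in\N$ and $c>0$, depending only on $(G,\Gamma)$, such that if $1/2\leq|\eta|\leq1$, $v>0$ and $\chi[v\eta]<\infty$, then
\[
\liminf_{t\downarrow0}\frac{\chi[(v+t)\eta]-\chi[v\eta]}{t}\geq c\,(1+2/v)^{-r}\,\chi[v\eta]^2 .
\]
\end{lemma}

\begin{lemma}[Sharpness for bounded animals]\label{lem_bounded}
Let $\eta\neq0$ have finite support. If $0<v<v'$ and $\theta[v'\eta]=0$, then $\chi[v\eta]<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_Q}(i),(ii)]
Let $\nu_n$ be the restriction of $\nu$ to the finitely many $H\in\cH$ with $|H|\leq n$. We only consider $n$ with $|\nu_n|\geq1/2$. Let
\[
v^*:=\inf\{v>0:\theta[v\nu_n]>0\text{ for some }n\}\geq v_c .
\]
If $v^*=0$ there is nothing to prove, so assume $v^*\in(0,\infty]$. By Lemma \ref{lem_bounded}, the function $u\mapsto-1/\chi[u\nu_n]$ is finite, negative and non-decreasing on $(0,v^*)$. By Lemma \ref{lem_diff}, its derivative is at least $c(1+2/u)^{-r}$ almost everywhere. The increment of a monotone function is at least the integral of its derivative, so for $0<v<v^*$,
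\[
\frac1{\chi[v\nu_n]}\geq c\int_v^{v^*}(1+2/u)^{-r}\,\mathrm{d}u .
\]
This shows that $v^*<\infty$. Keeping only the upper half of the interval of integration, we obtain
\[
\chi[v\nu_n]\leq\frac{2}{c}\cdot\frac{(1+4/v^*)^r}{v^*-v}.
\]
Every finite path in $\cS^v$ is covered by finitely many animals, so $\chi[v\nu_n]\uparrow\chi(v)$, and $\chi(v)$ obeys the same bound. Hence $v^*\leq v_T\leq v_c\leq v^*$, and both claims follow.
\end{proof}

\subsection{Close but not touching}\label{ss_mixture}

This deterministic lemma is the only place in the proof of Theorem \ref{thm_Q} where (Q) enters.

\begin{lemma}[Self-improvement of (Q)]\label{lem_mixture}
Assume (Q). There is an $r\geq2$ such that for every $w:\cH\to[0,\infty)$ with $\sum_Aw(A)|A|<\infty$,
\[
\sum_{A,B\in\cH}w(A)w(B)\big(\kappa_r(A,B)-\kappa_1(A,B)\big)\geq\Big(\sum_{A\in\cH}w(A)|A|\Big)^2 .
\]
\end{lemma}

\begin{proof}
We first enlarge the constant. Let $H\in\cH$, $t\geq1$ and $s:=r_0+t$. If $d(H,\gamma H)\leq r_0$, then $H^{+s}\cap\gamma H^{+s}$ contains a ball of radius $t$. Therefore
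\begin{equation}\label{expansion}
|H^{+s}|^2\stackrel{\eqref{overlap}}{\geq}b_t\,\kappa_{r_0}(H,H)\stackrel{\eqref{Q}}{\geq}c_0b_t|H|^2 .
\end{equation}
Fix $t$ with $c_0^2b_t\geq4(b_1+1)$ and put $r:=r_0+2s$. Applying (Q) to $H^{+s}$ and using \eqref{kappa} and \eqref{expansion}, we get
\begin{equation}\label{bigconst}
\kappa_r(H,H)\geq4(b_1+1)|H|^2,\qquad H\in\cH .
\end{equation}

Next we show that for any $U,A\in\cH$ there are translates $A',A''$ of $A$ such that $U\cup A'\cup A''$ is connected and $A''\cap U=\emptyset$. Let $W$ be the union of all translates of $A$ that meet $U$. This set is finite and nonempty, so there are neighbours $x\in W$ and $y\notin W$. Let $A'$ be a translate that contains $x$ and meets $U$, and let $A''$ be any translate that contains $y$. Since $y\notin W$, the set $A''$ misses $U$.

Now take $A_1,\dots,A_n\in\cH$, with repetitions allowed. Starting from $A_1$ and repeating the previous step, we find an $H\in\cH$ with $|H|\geq\sum_i|A_i|$ which is a union of at most two translates of each $A_i$. By subadditivity,
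\[
\sum_{i,j}\kappa_r(A_i,A_j)\geq\tfrac14\kappa_r(H,H)\stackrel{\eqref{bigconst}}{\geq}(b_1+1)\Big(\sum_i|A_i|\Big)^2 .
\]
Thus $\sum_{A,B}w(A)w(B)\kappa_r(A,B)\geq(b_1+1)(\sum_Aw(A)|A|)^2$ for all finitely supported, integer valued $w$. By homogeneity and monotone convergence this extends to all $w$. It remains to subtract the bound $\kappa_1(A,B)\leq b_1|A||B|$.
\end{proof}

\subsection{The differential inequality}

\begin{proof}[Proof of Lemma \ref{lem_diff}]
Take $r$ from Lemma \ref{lem_mixture}, consider the zoo with intensity $v\eta$, and let
\[
D_x:=\{\,o,x\in\cS[v\eta],\ 2\leq d(\cC_o,\cC_x)\leq r\,\}.
\]

\emph{Step 1: there are many pairs of nearby clusters.} A finite connected set $A$ is a cluster if and only if it is covered by traces contained in $A$ and no trace meets $\partial A$. If $d(A,B)\geq2$, then the traces contained in $A$, those contained in $B$ and those meeting $\partial A\cup\partial B$ form three disjoint classes. The intensity of the third class is at most the intensity of traces meeting $\partial A$ plus that of traces meeting $\partial B$. Hence
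\[
\prob(A\text{ and }B\text{ are clusters})\geq\prob(A\text{ is a cluster})\,\prob(B\text{ is a cluster}).
\]
Multiply by $|B|$ and sum over $A\in\cH$ and over all $B$ with $2\leq d(A,B)\leq r$. By \eqref{cluster_formula} and Lemma \ref{lem_mixture} with $w=p$,
\begin{equation}\label{two_clusters}
\sum_x\prob(D_x)\geq\sum_{A,B\in\cH}p(A)p(B)\big(\kappa_r(A,B)-\kappa_1(A,B)\big)\geq\chi[v\eta]^2 .
\end{equation}

\emph{Step 2: nearby clusters can be joined.} Write the zoo as $\omega=(\omega_y)_{y\in V}$, where $\omega_y$ is the multiset of traces of the animals rooted at $y$. The $\omega_y$ are independent. Each consists of a Poisson number of i.i.d.\ sets containing $y$, and the mean of this number is $u:=v|\eta|\geq v/2$. For each $y$ let $\xi_y$ be one more set with the same law, independent of everything else.

Fix $x$, let $F:=\{x\in\cC_o\}$ and define
\[
q_y(\omega):=\ind[\omega\notin F]\cdot\prob(\omega+\xi_y\in F\mid\omega).
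\]
Raise the level from $v$ to $v+t$. Given $\omega\notin F$, the number of new animals whose addition alone produces $F$ is Poisson with mean $t|\eta|\sum_yq_y(\omega)$. By Fatou's lemma,
\begin{equation}\label{russo}
\liminf_{t\downarrow0}\frac{\prob_{v+t}(F)-\prob_v(F)}t\geq\frac12\sum_y\E\,q_y(\omega).
\end{equation}

For a finite $Z\subset V$, let $\omega^Z$ be obtained from $\omega$ by adding $\xi_z$ at every $z\in Z$ for which $\omega_z$ is empty. At one site this operation multiplies the probability of each one-element multiset by $1+1/u$ and increases no other probability. So the law of $\omega^Z$ has density at most $(1+2/v)^{|Z|}$ with respect to the law of $\omega$.

On $D_x$, let $y_1,\dots,y_\ell$ be the interior vertices of a shortest path from $\cC_o$ to $\cC_x$. Then $\ell<r$, $\omega\notin F$ and $\omega^{\{y_1,\dots,y_\ell\}}\in F$. Let $i$ be the first index with $\omega^{\{y_1,\dots,y_i\}}\in F$. With $y=y_i$ and $Z=\{y_1,\dots,y_{i-1}\}$ we have $\omega^Z\notin F$ and $\omega^Z+\xi_y\in F$. For fixed $y\notin Z$ the set $\xi_y$ is independent of $\omega^Z$, so a union bound gives
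\begin{equation}\label{local_mod}
\prob(D_x)\leq\sum_y\ \sum_{\substack{Z\subseteq\ball(y,r)\setminus\{y\}\\|Z|\leq r}}\E\,q_y(\omega^Z)\leq2^{b_r}(1+2/v)^r\sum_y\E\,q_y(\omega).
\end{equation}
Combine \eqref{russo} with \eqref{local_mod}, sum over $x$ using Fatou's lemma, and apply \eqref{two_clusters}. This proves the lemma with $c=2^{-b_r-1}$.
\end{proof}

\subsection{Sharpness for bounded animals}\label{ss_bounded}

We use the following form of the theorem of Menshikov and of Aizenman and Barsky, proved in \cite{AV}: for Bernoulli site percolation with $p<p_c$ on an infinite, connected, locally finite, quasi-transitive graph, the cluster of every vertex has finite expected size.

\begin{proof}[Proof of Lemma \ref{lem_bounded}]
The sets $A$ with $\mu_\eta(A)>0$ form finitely many $\Gamma$-orbits, and $\mu_\eta$ is constant on each orbit. So for a large $n$ the integers $k(A):=\lceil nv\mu_\eta(A)\rceil$ satisfy $k(A)/n<v'\mu_\eta(A)$ for all these $A$. Let $G'$ be the graph with $k(A)$ vertices labelled $A$ for each such $A$, in which two distinct vertices are adjacent if their labels are at distance at most $1$ in $G$. It is infinite, connected, locally finite and quasi-transitive.

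Perform site percolation on $G'$ with parameter $1-e^{-s/n}$. The label $A$ appears on an open vertex with probability $1-e^{-sk(A)/n}$, independently for different $A$. For some $s>1$ the set of open labels is dominated by the set of traces of the zoo $v'\eta$, so there is no infinite cluster. Hence $s=1$ is strictly subcritical. For $s=1$ the open labels dominate the traces of the zoo $v\eta$. The labels have bounded size and only finitely many of them contain $o$, so the quoted theorem gives $\chi[v\eta]<\infty$.
\end{proof}

\section{Sprinkling and near-critical behaviour}\label{s_sprinkle}

In Section \ref{ss_sprinkle} we give conditions under which adding animals keeps the expected cluster size finite. These do not require (Q). In Section \ref{ss_critical} we finish the proof of Theorem \ref{thm_Q}.

\subsection{Adding animals to a subcritical zoo}\label{ss_sprinkle}

Write $A\leadsto B$ if there is a path from $A$ to $B$ whose interior vertices, if any, lie in $\cS[\eta]$. Equivalently, either $d(A,B)\leq1$ or some cluster is within distance $1$ of both $A$ and $B$. Let
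\[
\tau_\eta(A,B):=\prob(A\leadsto B),\qquad\chib[\eta]:=\sum_x\tau_\eta(o,x).
\]
Union bounds give
\begin{equation}\label{tau_bounds}
\chi\leq\chib\leq b_1+b_1^2\chi,\qquad\sum_x\tau_\eta(A,x)\leq|A|\chib,\qquad\int\tau_\eta(A,\gamma H)\dg\leq|A||H|\chib .
\end{equation}

\begin{lemma}[Sprinkling]\label{lem_sprinkle}
Let $\chib:=\chib[\eta]<\infty$. Then $\chib[\eta+\eta']<\infty$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m_2[\eta']\cdot\chib<1$;
\item $\eta'=u\delta_H$ and $\beta:=u\int\tau_\eta(H,\gamma H)\dg<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $o\leadsto x$ in $\cS[\eta]\cup\cS[\eta']$. Then there are $n\geq0$ and traces $A_1,\dots,A_n$ of the second zoo such that $A_i\leadsto A_{i+1}$ in $\cS[\eta]$ for $0\leq i\leq n$, where $A_0:=\{o\}$ and $A_{n+1}:=\{x\}$. Take $n$ minimal. Then $A_1,\dots,A_n$ are distinct. Moreover, no cluster of $\cS[\eta]$ realizes both $A_i\leadsto A_{i+1}$ and $A_j\leadsto A_{j+1}$ with $i<j$, as it would also realize $A_i\leadsto A_{j+1}$. So these $n+1$ increasing events are witnessed by disjoint finite sets of traces. The BK inequality \cite{BK} yields
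\[
\tau_{\eta+\eta'}(o,x)\leq\sum_{n\geq0}\ \sum_{A_1,\dots,A_n}\ \prod_{i=1}^n\mu_{\eta'}(A_i)\prod_{i=0}^n\tau_\eta(A_i,A_{i+1}).
\]
Sum over $x,A_n,\dots,A_1$ in this order, using \eqref{tau_bounds}. In case (i) the $n$th term is at most $\chib\,(m_2[\eta']\chib)^n$. In case (ii) it is at most $u|H|^2\chib^2\beta^{n-1}$ for $n\geq1$. Both series converge.
\end{proof}

The empty zoo has $\chib=b_1$, so case (i) recovers the bound of \cite[Lemma 1.6]{RR}:
\begin{equation}\label{vT_lower}
v_T\geq1/(b_1m_2).
\end{equation}

\subsection{Near-critical behaviour under (Q)}\label{ss_critical}

\begin{proof}[Proof of Theorem \ref{thm_Q}(iii)]
If $m_2=\infty$ then $v_c=v_T=0$. Otherwise the lower bound is \eqref{vT_lower}. Comparing \eqref{chi_lower} with part (i) at $v=v_c/2$ gives $\sqrt{m_2}\leq C(1+1/v_c)^{r+1}/v_c$. Treating the cases $v_c\leq1$ and $v_c>1$ separately, we obtain the upper bound.
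\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Q}(iv)]
Let $0<t<v_c/2$. Part (i) gives $\chi(v_c-t)=O(1/t)$. By Lemma \ref{lem_sprinkle}(i) we must have $\chib[(v_c-t)\nu]\geq1/(m_2t)$, since otherwise $\chi$ would be finite somewhere above $v_c$. Together with \eqref{tau_bounds} this gives $\chi(v_c-t)\asymp1/t$.

For $\theta$ we use a change of measure in the manner of Newman \cite{Newman}. Let $v:=v_c-t$, $v':=v_c+t$ and $K:=\{o\}\cup\cC_o^{+1}$. Let $N$ be the number of animals that meet $K$, and let $M:=\sum_H\nu(H)\kappa_0(K,H)\leq m_1|K|$. For a finite set $W$, the event $\{K=W\}$ depends only on the animals that meet $W$. These form a Poisson process of finite total intensity. Summing over $W$, we get
\[
1-\theta(v')=\E_v\big[(v'/v)^Ne^{-(v'-v)M}\big].
\]
An added animal meets the new set $K$ if and only if it meets the old one. Hence the Mecke formula gives $\E_vN=v\,\E_vM$. By Jensen's inequality and $\ln(1+x)\geq x-x^2/2$,
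\[
\theta(v')\leq-\ln(1-\theta(v'))\leq\big(v'-v-v\ln(v'/v)\big)\E_vM\leq\frac{2t^2}{v}\,m_1\big(1+b_1\chi(v)\big)=O(t).\qedhere
\]
\end{proof}

\section{Infinite expected cluster size without percolation}\label{s_counter}

In Sections \ref{s_counter} and \ref{s_unique} we assume that (Q) fails. The goal of Section \ref{s_counter} is to prove Theorem \ref{thm_notQ}(i),(ii).

\subsection{Infinite second moment with a subcritical phase}

\begin{lemma}[Overlapping animals are harmless]\label{lem_harmless}
Let $\chib[\eta]<\infty$ and $a,\delta>0$. There are $r$ and $\veps>0$ with the following property. If $H$ is $(r,\veps)$-overlapping and $\eta':=a|H|^{-2}\delta_H$, then $\chib[\eta+\eta']<\infty$, and adding $\cS[\eta']$ to $\cS[\eta]$ changes the cluster of $o$ with probability at most $\delta$.
\end{lemma}

\begin{proof}
Separate the $\gamma$ with $d(H,\gamma H)\leq r$ from the others, and for the others use a union bound over pairs of vertices. This gives
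\[
\frac a{|H|^2}\int\tau_\eta(H,\gamma H)\dg\leq a\,\frac{\kappa_r(H,H)}{|H|^2}+a\sum_{x\notin\ball(o,r)}\tau_\eta(o,x).
\]
The right-hand side is less than $1$ if $r$ is large and $\veps$ is small, so Lemma \ref{lem_sprinkle}(ii) applies. If the cluster of $o$ changes, then $o\leadsto A$ in $\cS[\eta]$ for some new trace $A$. By \eqref{tau_bounds} this has probability at most $a\chib[\eta]/|H|\leq a\chib[\eta]\veps$.
\end{proof}

Both constructions follow the same scheme. Let $\eta_0:=(2b_1)^{-1}\delta_{\{o\}}$, so that $\chib[\eta_0]<\infty$ by Lemma \ref{lem_sprinkle}(i). Given $\eta_{k-1}$ and a number $a_k>0$, take $r,\veps$ from Lemma \ref{lem_harmless} with $\eta=\eta_{k-1}$, $a=a_k$ and $\delta=2^{-k}$. Choose an $(r,\veps)$-overlapping $H_k$ with $a_k/|H_k|\leq2^{-k}$, and put
\begin{equation}\label{scheme}
\eta_k:=\eta_{k-1}+a_k|H_k|^{-2}\delta_{H_k},\qquad\eta_\infty:=\lim_k\eta_k,\qquad\nu:=\eta_\infty/|\eta_\infty| .
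\end{equation}
The measure $\eta_\infty$ is finite. The cluster of $o$ in $\cS[\eta_\infty]$ is the increasing union of its clusters in the sets $\cS[\eta_k]$. Each of these is finite, and by the Borel--Cantelli lemma they almost surely change only finitely often. So $\theta[\eta_\infty]=0$. For any choice of the $a_k$ we therefore have
\begin{equation}\label{scheme_out}
v_c\geq|\eta_\infty|>0,\qquad m_2[\eta_\infty]=(2b_1)^{-1}+\sum_{k\geq1}a_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_notQ}(i)]
Take $a_k=1$ for all $k$ in \eqref{scheme_out}.
\end{proof}

\subsection{Thin overlapping animals}

For the other two zoos we need overlapping animals that have empty space around them.

\begin{lemma}[Sparse skeletons]\label{lem_net}
For all $R,r\in\N$ and $\veps>0$ there are a finite set $N\ni o$ and a set $T\in\cH$ such that
\begin{enumerate}[(i)]
\item the balls $\ball(x,R)$, $x\in N$, are disjoint;
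\item $N\subseteq T\subseteq N^{+2R}$ and $|T|\leq(4R+1)|N|$;
\item every $H\in\cH$ with $N\subseteq H\subseteq N^{+2R}$ is $(r,\veps)$-overlapping.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be $(r+4R,\veps b_{2R}^{-2})$-overlapping. Let $N\ni o$ be a maximal subset of $A$ whose points are at mutual distances greater than $2R$. Then (i) holds and $A\subseteq N^{+2R}$, so $|A|\leq b_{2R}|N|$. Since $A$ is connected, joining the points of $N$ at distance at most $4R+1$ gives a connected graph. Take a spanning tree of this graph, replace each edge by a geodesic, and let $T$ be the resulting vertex set. This gives (ii). For $H$ as in (iii),
\[
\kappa_r(H,H)\stackrel{\eqref{kappa}}{\leq}\kappa_{r+4R}(N,N)\leq\kappa_{r+4R}(A,A)\leq\veps|N|^2\leq\veps|H|^2.\qedhere
\]
\end{proof}

\subsection{Doubling the expected cluster size using worms}

Let $G$ be nonamenable. Then the transition operator $\mathsf{P}$ of simple random walk has norm $\varrho<1$ on $\ell^2(V)$, see \cite[Chapter 6]{LP}. As in \cite{PR}, we use the consequence that the capacity of a finite set is comparable to its cardinality.

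\begin{lemma}[Amplification]\label{lem_amplify}
Let $c_1:=(1-\varrho)/40$. Assume $0<\chi[\eta]<\infty$. For all $a>0$, $r\in\N$ and $\veps>0$ there is an $(r,\veps)$-overlapping $H$ with
\[
\chi\big[\eta+a|H|^{-2}\delta_H\big]\geq\tfrac12\,c_1^2\,a\,\chi[\eta]^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_notQ}(ii)]
In the scheme \eqref{scheme} write $\chi_k:=\chi[\eta_k/2]\in(0,\infty)$ and take $a_k:=8/(c_1^2\chi_{k-1})$. Choose $H_k$ by Lemma \ref{lem_amplify} with $\eta=\eta_{k-1}/2$ and $a=a_k/2$, with $r$ and $\veps$ as required by the scheme. Then $\chi_k\geq2\chi_{k-1}$. Consequently $\sum_ka_k<\infty$ and $\chi[\eta_\infty/2]=\infty$. By \eqref{scheme_out} and \eqref{vT_lower} we have $m_2<\infty$ and $0<v_T\leq|\eta_\infty|/2<v_c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_amplify}]
Write $\chi:=\chi[\eta]$ and fix $n$ with $\sum_{|A|\leq n}p(A)|A|\geq\chi/2$. We may assume $an\veps\leq1$. For a finite set $U$, let $W(U)$ be the union of those clusters of $\cS[\eta]$ that meet $U$ and have at most $n$ vertices. By \eqref{cluster_formula},
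\begin{equation}\label{EW}
\E|W(U)|=\sum_{|A|\leq n}p(A)\,\kappa_0(U,A).
\end{equation}

\emph{Step 1: a worm collects many clusters.} Let $\mathcal{R}=\{X_0,\dots,X_{n-1}\}$ be the range of a simple random walk started from $o$. Given $A$, let $J$ be the number of times $t<n$ with $X_t\in A$. The counting measure is stationary for the walk, so, summing over all starting points,
\[
\sum_xE_xJ=n|A|,\qquad\sum_xE_xJ^2=\sum_{s,t<n}\langle\ind_A,\mathsf{P}^{|t-s|}\ind_A\rangle\leq\frac{2n|A|}{1-\varrho}.
\]
By the Cauchy--Schwarz inequality, $E_o\,\kappa_0(A,\mathcal{R})=\sum_xP_x(J>0)\geq(1-\varrho)n|A|/2$. By \eqref{EW}, some realization $U\in\cH$ of $\mathcal{R}$ satisfies $\E|W(U)|\geq(1-\varrho)n\chi/4$. Note that $|U|\leq n$.

\emph{Step 2: the animal.} Take $N$ and $T$ from Lemma \ref{lem_net} with $R=2n$. For $x\in N$ pick $\gamma_x$ with $\gamma_xo=x$, and let $H:=T\cup\bigcup_{x\in N}\gamma_xU$. This set is $(r,\veps)$-overlapping and $|H|\leq10n|N|$. The sets $W(\gamma_xU)\subseteq\ball(x,R)$ are disjoint, so
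\begin{equation}\label{EWH}
\E|W(H)|\geq|N|(1-\varrho)n\chi/4\geq c_1\chi|H| .
\end{equation}

\emph{Step 3: adding its copies.} Let $u:=a|H|^{-2}$ and condition on $\cS[\eta]$. If $0<|\cC_o|\leq n$, then the new animals that meet $\cC_o$ form a Poisson process of total intensity $\lambda\leq un|H|\leq an\veps\leq1$. There is at least one of them with probability at least $\lambda/2$. In that case pick one of them, $(\gamma,H)$, uniformly. The new cluster of $o$ contains $W(\gamma H)$. Hence
\[
\chi[\eta+u\delta_H]\geq\frac u2\int\E\big[\ind[o\in W(\gamma H)]\cdot|W(\gamma H)|\big]\dg\stackrel{(*)}{=}\frac u2\,\E\big[|W(H)|^2\big]\stackrel{\eqref{EWH}}{\geq}\frac12c_1^2a\chi^2 .
\]
In $(*)$ we used that $W(\gamma H)$ has the law of $\gamma W(H)$, together with \eqref{overlap}.
\end{proof}

\section{A unique infinite cluster at every positive level}\label{s_unique}

The goal of Section \ref{s_unique} is to prove Theorem \ref{thm_notQ}(iii). The measure $\nu$ will be the normalization of
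\[
\eta:=\sum_{k\geq1}2^{-k}\big(\delta_{\{o\}}+|H_k|^{-1}\delta_{H_k}\big),
\]
for which $m_1[\eta]=2$. The zoo $v\eta$ is a union of independent \emph{layers}, one for each term of the sum. Layer $k$ consists of singletons and of copies of $H_k$.

\subsection{Choice of the animals}

Let $p_k:=1-\exp(-4^{-k})$ and
\[
f_k(n,R):=\big(1-p_k^{\,b_R}\big)^{n/b_{2R}},
\]
which decreases to $0$ as $n\to\infty$. Since $\sup_Rb_R/R=\infty$, we can fix radii $R_k$ with $b_{R_k}\geq8^k(4R_k+1)$. Given $H_1,\dots,H_{k-1}$, put
\[
\rho_k:=k+\sum_{j\leq k}R_j+\sum_{j<k}|H_j|.
\]
Choose first $K_k\geq1$ and then $\veps_k>0$ so that
\begin{equation}\label{parameters}
b_{\rho_k}^2f_k(K_k,\rho_k)\leq2^{-k},\qquad K_k\veps_k\leq2^{-k},\qquad f_{k+1}(1/\veps_k,R_{k+1})\leq2^{-k}.
\end{equation}
Let $H_k$ be the set $T$ of Lemma \ref{lem_net} with $R=R_k$, $r=2\rho_k$ and $\veps=\veps_k$. Then $H_k$ is $(2\rho_k,\veps_k)$-overlapping, $|H_k|\geq1/\veps_k\geq2^k$, and
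\begin{equation}\label{thin}
|H_k^{+R_k}|\geq b_{R_k}|N|\geq8^k|H_k| .
\end{equation}

\subsection{Climbing and merging}

Fix $v>0$ and consider only those $k$ for which $2^{-k}\leq v\leq2^k$. In layer $k$ the intensity of copies of $H_k$ lies between $4^{-k}/|H_k|$ and $1/|H_k|$. Independently of these copies and of each other, the vertices carry singletons of layer $k$ with probability at least $p_k$.

Call a ball \emph{$k$-full} if all its vertices carry singletons of layer $k$. Among any $n$ vertices there are at least $n/b_{2R}$ whose balls of radius $R$ are disjoint. So for a fixed set of $n$ vertices,
\begin{equation}\label{full}
\prob(\text{none of them is the centre of a $k$-full ball of radius $R$})\leq f_k(n,R).
\end{equation}

\begin{lemma}[Climbing]\label{lem_climb}
Let $U$ be a fixed translate of $H_k$. With probability at least $1-2^{1-k}$, some $(k+1)$-full ball of radius $R_{k+1}$ centred in $U$ meets a copy of $H_{k+1}$ from layer $k+1$.
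\end{lemma}

\begin{proof}
By \eqref{full} and \eqref{parameters}, such a full ball exists with probability at least $1-2^{-k}$. Condition on the singletons and pick one such ball. The set of $\gamma$ for which $\gamma H_{k+1}$ meets it has measure $|H_{k+1}^{+R_{k+1}}|$. By \eqref{thin}, the number of copies that meet it is Poisson with mean at least $2^{k+1}$. Finally, $\exp(-2^{k+1})\leq2^{-k}$.
\end{proof}

\begin{lemma}[Merging]\label{lem_merge}
With probability at least $1-2^{1-k}$, all copies of $H_k$ from layer $k$ that meet $\ball(o,\rho_k)$ belong to the same cluster.
\end{lemma}

\begin{proof}
We drop the index $k$ and let $n(\gamma):=|H^{+\rho}\cap\gamma H^{+\rho}|$. Two copies $\alpha H$ and $\alpha\gamma H$ are in the same cluster if one of the $n(\gamma)$ vertices of $\alpha(H^{+\rho}\cap\gamma H^{+\rho})$ is the centre of a full ball of radius $\rho$. Both copies meet $\ball(o,\rho)$ if and only if $\alpha^{-1}o\in H^{+\rho}\cap\gamma H^{+\rho}$, and the set of such $\alpha$ has measure $n(\gamma)$. By the Mecke formula and \eqref{full}, the expected number of pairs that violate the statement is at most
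\[
\frac1{|H|^2}\int n(\gamma)f(n(\gamma),\rho)\dg\stackrel{(*)}{\leq}\frac{K\kappa_{2\rho}(H,H)+f(K,\rho)|H^{+\rho}|^2}{|H|^2}\stackrel{\eqref{parameters}}{\leq}2^{1-k}.
\]
In $(*)$ we split the integral according to whether $n(\gamma)\leq K$. For the first part we used that $n(\gamma)=0$ unless $d(H,\gamma H)\leq2\rho$, and for the second part we used \eqref{overlap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_notQ}(iii)]
\emph{Step 1: a distinguished infinite cluster.} A \emph{ladder} is a sequence $(U_k)_{k\geq j}$ in which each $U_k$ is a copy of $H_k$ from layer $k$, and $U_{k+1}$ meets a $(k+1)$-full ball of radius $R_{k+1}$ centred in $U_k$. Every ladder is contained in one infinite cluster.

For large $j$, pick a copy of $H_j$ in layer $j$ and apply Lemma \ref{lem_climb} repeatedly, revealing one new layer at each step. This produces a ladder with probability at least $1-2^{2-j}$. Letting $j\to\infty$, we see that ladders exist almost surely.

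Along a ladder we have $d(o,U_{k+1})\leq d(o,U_k)+|H_k|+R_{k+1}$, so $d(o,U_k)\leq\rho_k$ for all large $k$. By Lemma \ref{lem_merge} and the Borel--Cantelli lemma, all ladders almost surely lie in the same cluster $\cC^*$. The definition of a ladder does not involve $o$, so $\cC^*$ is a $\Gamma$-equivariant function of the layered zoo.

\emph{Step 2: there is no other infinite cluster.} We follow H\"aggstr\"om and Peres \cite{HP}. Write $\cS:=\cS[2v\eta]$ as the union of two independent zoos of intensity $v\eta$. Let $\cC^*$ be the distinguished cluster of the first, and let $\Xi$ be the Bernoulli set formed by the singletons of the second. Put $D(y):=d(y,\cC^*)$.

Almost surely, on each infinite cluster of $\cS$ the minimum of $D$ is attained infinitely often. Otherwise, let every vertex of an exceptional cluster divide a unit mass equally among the minimizers in that cluster. Then $o$ sends mass at most $1$ but receives infinite mass with positive probability. This contradicts the mass transport principle \cite[Chapter 8]{LP}.

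Fix $m\geq1$ and condition on everything except $\Xi\cap\{D<m\}$. This determines the components of $\cS\cap\{D\geq m\}$. A component with infinitely many vertices in $\{D=m\}$ has infinitely many neighbours in $\{D=m-1\}$, and almost surely one of them is in $\Xi$. Such a component is therefore not a cluster of $\cS$. So no infinite cluster of $\cS$ has $\min D=m$. Hence every infinite cluster meets $\cC^*$, and there is exactly one. Since $v>0$ was arbitrary, the proof is complete.
\end{proof}

\section{Graphs with and without quadratic excluded volume}\label{s_examples}

The goal of Section \ref{s_examples} is to prove Theorem \ref{thm_examples}.

\subsection{Acylindrically hyperbolic groups}

A group is acylindrically hyperbolic if it admits a non-elementary acylindrical action on a Gromov hyperbolic space. Such a group is nonamenable, and such an action has independent loxodromic elements \cite{Osin}. By a theorem of Balasubramanya \cite{Bala}, the space can be taken to be a Cayley graph $Y$ of $\Gamma$, for a possibly infinite generating set, which is quasi-isometric to a tree. Adding finitely many generators does not affect these properties, so we assume that every edge of $G$ is an edge of $Y$.

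We write $|x-y|$ for the distance in $Y$, $(x|y)_z$ for the Gromov product, $e$ for the identity, and $O(1)$ for quantities bounded in terms of $Y$ alone. Besides hyperbolicity, we use three facts.
\begin{enumerate}[(Y1)]
\item Every path from $x$ to $y$ passes within $O(1)$ of each point of each geodesic from $x$ to $y$. This holds because $Y$ is quasi-isometric to a tree.
\item For every $K$ there are $\ell_0$ and $N_0$ such that if $|x-y|\geq\ell_0$, then at most $N_0$ elements of $\Gamma$ move both $x$ and $y$ by at most $K$. This is acylindricity.
\item There are $f,u\in\Gamma$ such that $f$ is loxodromic and $u$ moves both of its fixed points at infinity. Any two independent loxodromic elements will do.
\end{enumerate}

Let $n$ be large, let $z_0=e,z_1,\dots,z_L=f^n$ be a geodesic of $Y$, and put
\[
\ell:=\lfloor L/5\rfloor,\qquad\pi(x):=(x|f^n)_e\in[0,L].
\]
In words, $\pi(x)$ is the position of the projection of $x$ to this geodesic, up to $O(1)$. The next claim bounds the number of translates of a piece of the geodesic that a connected set can cross.

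\begin{claim}\label{cl_cross}
There is an $N_0$ such that the following holds for all large $n$. Let $A$ be finite and connected in $G$, let $x\in A$ and let $0\leq s\leq L-\ell$ be an integer. Then at most $N_0|A|$ elements $g\in\Gamma$ satisfy
\[
\pi(g^{-1}x)\leq s\qquad\text{and}\qquad\pi(g^{-1}a)\geq s+\ell\ \text{ for some }a\in A .
\]
The same holds with $L-\pi$ in place of $\pi$.
\end{claim}

\begin{proof}
Let $t:=s+\ell$ and take such $g$ and $a$. If $\ell$ is large, tree approximation of the six points $x,a,gz_0,gz_s,gz_t,gz_L$ gives
\[
|x-a|\geq|x-gz_s|+\ell+|gz_t-a|-O(1).
\]
Thus $gz_t$ is within $O(1)$ of a geodesic from $x$ to $a$. By (Y1) and the connectedness of $A$, there is an $a'\in A$ with $|a'-gz_t|=O(1)$. The displayed inequality then implies
\[
|x-a'|\geq|x-gz_s|+|gz_s-a'|-O(1),\qquad|gz_s-a'|=\ell+O(1).
\]
So $gz_s$ is within $O(1)$ of a point that lies on a fixed geodesic from $x$ to $a'$, at distance $\ell+O(1)$ from $a'$. Hence, if $g$ and $g'$ yield the same $a'$, then $g^{-1}g'$ moves both $z_s$ and $z_t$ by $O(1)$. By (Y2), each $a'$ arises from at most $N_0$ elements once $\ell$ is large. Reversing the geodesic gives the statement for $L-\pi$.
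\end{proof}

\begin{claim}\label{cl_turn}
Let $n$ be large and $u':=f^nuf^{-n}$. For every $x\in\Gamma$,
\[
\min\{\pi(x),\pi(u^{-1}x)\}\leq\ell,\qquad\max\{\pi(x),\pi(u'^{-1}x)\}\geq L-\ell .
\]
\end{claim}

\begin{proof}
We have $\pi(u^{-1}x)=(x|uf^n)_u\leq(x|uf^n)_e+|e-u|$. If the first inequality fails, hyperbolicity gives $(f^n|uf^n)_e\geq\ell-|e-u|-O(1)$. This is impossible for large $n$, because by (Y3) the sequences $f^n$ and $uf^n$ have different limits at infinity. Since $L-\pi(x)=(f^{-n}x|f^{-n})_e$, the second inequality follows from the same argument applied to $f^{-n}$ and the point $f^{-n}x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_examples}(i)]
Fix $n$ so that both claims hold. All neighbourhoods below are taken in $G$. Let $k_0:=\max\{d(e,u),d(e,u')\}$. By nonamenability there is a $k\geq k_0$ such that $|A^{+(k-k_0)}|\geq2(N_0+1)|A|$ for all finite $A$. Given $H\in\cH$, define
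\begin{align*}
U&:=\{\,g\in H^{+k}:\pi(g^{-1}a)<2\ell\text{ for all }a\in H\,\},\\
U'&:=\{\,g\in H^{+k}:\pi(g^{-1}a)>L-2\ell\text{ for all }a\in H\,\}.
\end{align*}
By Claim \ref{cl_turn}, for each $h\in H^{+(k-k_0)}$ at least one $g\in\{h,hu\}$ satisfies $\pi(g^{-1})\leq\ell$. So $H^{+k}$ contains at least $(N_0+1)|H|$ elements $g$ with $\pi(g^{-1})\leq\ell$. By Claim \ref{cl_cross} with $x=e$ and $s=\ell$, all but $N_0|H|$ of them lie in $U$. Hence $|U|\geq|H|$, and in the same way $|U'|\geq|H|$.

For $(g,g')\in U\times U'$ let $\gamma:=gg'^{-1}$. The vertex $g=\gamma g'$ is within distance $k$ of both $H$ and $\gamma H$, so $d(H,\gamma H)\leq2k$. It remains to bound the number of pairs that give the same $\gamma$. Fix $\gamma$ and a path $A$ in $G$ with at most $2k+1$ vertices from some $x\in H$ to some $\gamma a$, where $a\in H$. Every pair that gives $\gamma$ satisfies
\[
\pi(g^{-1}x)<2\ell,\qquad\pi(g^{-1}\gamma a)=\pi(g'^{-1}a)>L-2\ell\geq3\ell .
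\]
By Claim \ref{cl_cross} there are at most $N_0(2k+1)$ such pairs. Thus $\kappa_{2k}(H,H)\geq|H|^2/(N_0(2k+1))$.
\end{proof}

\subsection{Harmonic Dirichlet functions}

Gaboriau \cite{Gaboriau} defines a number $\beta_1(G)$ which is positive if and only if $G$ has a nonconstant harmonic Dirichlet function. For a Cayley graph it equals the first $\ell^2$-Betti number of the group. He proves that in every $\Gamma$-invariant bond percolation which almost surely has a unique infinite cluster, the expected degree of $o$ is at least $2\beta_1(G)$.

\begin{proof}[Proof of Theorem \ref{thm_examples}(ii)]
A graph with a nonconstant harmonic Dirichlet function is transient, so $\sup_Rb_R/R=\infty$. Suppose that (Q) fails. Take the zoo of Theorem \ref{thm_notQ}(iii) and open the edges with both endpoints in $\cS^v$. Gaboriau's inequality gives $2\beta_1(G)\leq b_1vm_1$ for all $v>0$, a contradiction.
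\end{proof}

\subsection{Amenable graphs and amenable normal subgroups}

\begin{proof}[Proof of Theorem \ref{thm_examples}(iii)]
If (Q) holds, then \eqref{expansion} provides an $s$ with $|H^{+s}|\geq2|H|$ for all $H\in\cH$. Hence every finite connected set $H$ has at least $|H|/b_s$ boundary edges. Summing over components extends this to all finite sets, so $G$ is nonamenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_examples}(iv)]
Let $\Lambda$ be the normal subgroup, and let $j$ be such that $\Lambda\cap\ball(e,j)$ generates it. Fix $r$ and a finite nonempty $Z\subset\Lambda$. By amenability there is a finite set $F\subset\Lambda$, containing $e$ and connected with respect to these generators, such that $|Fg^{-1}Zg|\leq2|F|$ for all $g\in\ball(e,r+2j)$. For such $g$ and for $a,b\in F$, the identity
\[
agb^{-1}=(az)\,g\,(bg^{-1}zg)^{-1},\qquad z\in Z,
\]
shows that $|FgF^{-1}|\cdot|Z|\leq|FZ|\cdot|Fg^{-1}Zg|\leq4|F|^2$. The set $H:=F^{+j}$ is connected in $G$, and
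\[
\kappa_r(H,H)=\kappa_{r+2j}(F,F)\leq4b_{r+2j}|H|^2/|Z| .
\]
Since $|Z|$ can be arbitrarily large, (Q) fails.
\end{proof}

\subsection{Products and lattices of higher rank}

\begin{lemma}[Growth under (Q)]\label{lem_growth}
Let $\rho$ be a $\Gamma$-invariant pseudometric on $V$. Assume that the sets $V_t:=\{x:\rho(o,x)\leq t\}$ are finite and that $h:=\limsup_{t\to\infty}t^{-1}\ln|V_t|<\infty$. Assume also that there is an $a$ such that for each $t\geq0$ some $H\in\cH$ satisfies $V_t\subseteq H\subseteq V_{t+a}$. If (Q) holds, then $\sup_t|V_t|e^{-ht}<\infty$.
\end{lemma}

\begin{proof}
Let $a':=2a+r_0\max_{x\sim o}\rho(o,x)$. For $H$ as above, $d(H,\gamma H)\leq r_0$ implies $\gamma o\in V_{2t+a'}$. Hence $|V_{2t+a'}|\geq c_0|V_t|^2$. Iterating, we get $c_0|V_{t_j}|\geq(c_0|V_t|)^{2^j}$ for $t_j:=2^j(t+a')-a'$. Letting $j\to\infty$ gives $\ln(c_0|V_t|)\leq h(t+a')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_examples}(v)]
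For Cayley graphs, (Q) does not depend on the generating set. Indeed, let $G$ and $G'$ be two Cayley graphs of $\Gamma$. There is a $j$ such that the $j$-neighbourhood in $G$ of any $G'$-connected set is connected in $G$. Applying (Q) in $G$ to this neighbourhood and using \eqref{kappa} gives (Q) in $G'$. So it suffices to treat $G=G_1\times G_2$.

Suppose that (Q) holds. Let $d_i$, $b^{(i)}_t$ and $h_i$ be the distance, the ball sizes and the exponential growth rate of $G_i$.

If one of the rates vanishes, say $h_1=0$, apply (Q) to the product of a ball of radius $t$ in $G_1$ and a single vertex of $G_2$. This gives $b^{(1)}_{2t+r_0}b^{(2)}_{r_0}\geq c_0(b^{(1)}_t)^2$. The iteration in the proof of Lemma \ref{lem_growth} now shows that $b^{(1)}_t$ is bounded, which is absurd.

If $h_1,h_2>0$, take $\rho:=h_1d_1+h_2d_2$. Its balls are connected and $h=1$. The sizes of spheres in a transitive graph are submultiplicative, so a sphere of radius $n$ in $G_i$ has at least $e^{h_in}$ vertices. Therefore
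\[
|V_t|\geq\sum_{0\leq n\leq t/h_1}e^{h_1n}\,e^{h_2\lfloor(t-h_1n)/h_2\rfloor}\geq\frac t{h_1}\,e^{t-h_2},
\]
which contradicts Lemma \ref{lem_growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_examples}(vi)]
Let $X$ be the symmetric space, let $k\geq2$ be its rank, fix $x_0\in X$ and put $\rho(g,g'):=d_X(gx_0,g'x_0)$. By cocompactness, every geodesic of $X$ is followed within bounded distance by the orbit points of a path in $G$. So $\rho$ satisfies the assumptions of Lemma \ref{lem_growth}. Moreover $|V_t|$ is comparable to the volume of a ball of radius $t$ in $X$, which is of order $t^{(k-1)/2}e^{ht}$ as $t\to\infty$ by \cite{Knieper}. Hence (Q) fails.
\end{proof}

\end{document}
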